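\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Gproj}{\operatorname{Gproj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\ind}{\operatorname{inj.dim}}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\LL}{\mathbb L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gorenstein defect categories via totally acyclic complexes]{Recollements of Gorenstein defect categories via totally acyclic complexes}
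\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 16E65, 16E35}
\keywords{Gorenstein defect category, triangular matrix algebra, recollement, totally acyclic complex}

\begin{abstract}
We give a short, self-contained proof of M. Lu's theorem that the Gorenstein defect category of a triangular matrix algebra is, under suitable conditions on the bimodule, a recollement of those of its diagonal algebras. The argument takes place on complexes of projective modules and needs no description of the Gorenstein projective modules of the matrix algebra. It also yields Lu's left recollement, a known necessary and sufficient condition for the full recollement, and the splitting theorem for simple gluing algebras.
\end{abstract}

\maketitle

\section{Introduction}

The singularity category of an Artin algebra $\Gamma$, studied by R. Buchweitz \cite{Bu} and, in geometry, by D. Orlov \cite{Or}, is what remains of the bounded derived category once the perfect complexes are made zero. Making all Gorenstein projective modules zero leaves the Gorenstein defect category $D_{def}(\Gamma)$ of P. A. Bergh, D. A. Jorgensen and S. Oppermann \cite{BJO}, which vanishes exactly when $\Gamma$ is Gorenstein.

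Let $\Lambda=\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$ be a triangular matrix Artin algebra with $\pd M_B<\infty$. Then $D^b(\Lambda)$ is glued from $D^b(A)$ and $D^b(B)$ by a recollement in the sense of \cite{BBD}, and one may ask which subquotients inherit this structure. P. Zhang \cite{Zh} treated stable categories of Gorenstein projective modules, and P. Liu and M. Lu \cite{LL} treated singularity categories. For defect categories the basic result is Lu's \cite[Theorem 3.12]{Lu}: \emph{if $_AM$ is projective and $\Hom_A(M,A)\in(\Gproj B)^\perp$, then $D_{def}(\Lambda)$ admits a recollement relative to $D_{def}(A)$ and $D_{def}(B)$.} It was later generalized by H. Li, Y. Zheng, J. Hu and H. Zhu \cite{LZHZ} and by H. Li, D. Yang, Y. Zheng and J. Hu \cite{LYZH}.

All three proofs start from the classification of the Gorenstein projective $\Lambda$-modules, see \cite[Theorem 1.4]{Zh} and \cite[Theorem 1.1]{LZHZ}. This requires building a complete resolution for an extension of two Gorenstein projective modules, and to use it one has to compare the functors on modules with their derived functors. Lu's proof further uses a right adjoint of $i^!$, two lemmas transporting $\Ext$-groups and Gorenstein projectivity along adjunctions, and a computation of $\Ext$-groups over $\Lambda$. The two later proofs use the theory of complexes of finite Gorenstein projective dimension developed in the appendix of \cite{LZHZ}.

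Our purpose is to prove the theorem without these ingredients. The subcategory of $D^b(\Gamma)$ that is made zero in $D_{def}(\Gamma)$ is generated by the brutal truncations of totally acyclic complexes. On such a truncation a derived functor is computed term by term, so it commutes with truncating. Hence it is enough to follow totally acyclic complexes through the functors, see Lemma \ref{truncation}, and two short exact sequences do this for four of the six functors at once, see Lemma \ref{criterion}. This gives the left recollement, see Proposition \ref{left}. The remaining two functors are cones built from these four and $M\otimes_B-$, and Lu's hypothesis says, by tensor--Hom adjunction, that $M\otimes_B-$ preserves total acyclicity, see Theorem \ref{main}. The same argument gives the sharp form of the theorem, see Corollary \ref{sharp}, and the splitting for simple gluing algebras, see Corollary \ref{gluing}.

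What we offer is this shorter route; the results and the separate tools have antecedents. Brutal truncation is how \cite{BJO} defines the defect category. Lemma \ref{criterion} is in substance due to H. Eshraghi, R. Hafezi, S. Salarian and Z. W. Li \cite[Section 2]{EHSL}, who use it as a step towards classifying modules, and the same computation underlies \cite{Zh}. Tensoring a totally acyclic complex with $M$ also occurs in \cite{LZHZ}. Lemmas \ref{descent}, \ref{shift} and \ref{derived} are standard. We prove all of these, so that the proof of Theorem \ref{main} assumes only basic facts on derived categories and Verdier quotients.

\section{Preliminary}

Algebras are Artin algebras over a fixed commutative Artinian ring, and modules are finitely generated left modules unless a side is indicated. For an algebra $\Gamma$ we regard $D^b(\Gamma)$ as the derived category of right bounded complexes in $\mod\Gamma$ with bounded cohomology. Each object is isomorphic to a right bounded complex of projectives, and morphisms out of such a complex are homotopy classes of chain maps. An additive functor $F$ acts on complexes termwise. Its left derived functor $\LL F$ is $F$ applied to right bounded complexes of projectives; for exact $F$ we write just $F$.

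\subsection{Recollements}

\begin{definition}[\cite{BBD}]
A recollement of $\cd$ relative to $\cd'$ and $\cd''$ consists of triangle functors
\[
\xymatrix@C=3.5em{
\cd'\ar[r]^{i_*}&\cd\ar@<2ex>[l]^{i^!}\ar@<-3ex>[l]_{i^*}\ar[r]^{j^*}&\cd''
\ar@<2ex>[l]^{j_*}\ar@<-3ex>[l]_{j_!}}
\]
with adjunctions $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$, such that $i_*,j_!,j_*$ are fully faithful, $j^*i_*=0$, and for each $Z\in\cd$ the counits and units fit into triangles
\begin{equation}\label{triangles}
j_!j^*Z\to Z\to i_*i^*Z\to\cdot\,,\qquad i_*i^!Z\to Z\to j_*j^*Z\to\cdot\,.
\end{equation}
Omitting $i^!$, $j_*$ and the conditions on them defines a left recollement.
\end{definition}

\begin{lemma}[cf. {\cite[Section 1]{Or}, \cite[Proposition 2.5]{LL}}]\label{descent}
Suppose that the functors of a (left) recollement map thick subcategories $\cn'\subseteq\cd'$, $\cn\subseteq\cd$, $\cn''\subseteq\cd''$ into one another. Then they induce a (left) recollement of $\cd/\cn$ relative to $\cd'/\cn'$ and $\cd''/\cn''$.
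\end{lemma}

\begin{proof}
The functors descend by the universal property. A Verdier quotient has the same objects as the original category, and its morphisms are composites of old morphisms and inverses of such. So the units and counits remain natural, and they still satisfy the identities defining an adjunction. Full faithfulness of an adjoint means that a unit or a counit is invertible. This persists in the quotients, as do the equation $j^*i_*=0$ and the triangles \eqref{triangles}.
\end{proof}

\subsection{Totally acyclic complexes and Gorenstein defect categories}

Let $T$ be an acyclic complex of projective $\Gamma$-modules. Its brutal truncation $T^{\le n}=(\cdots\to T^{n-1}\to T^n\to0)$ is, up to shift, a projective resolution of $C^n=\Coker(T^{n-1}\to T^n)$. One calls $T$ \emph{totally acyclic} if $\Hom_\Gamma(T,\Gamma)$ is acyclic too. The modules $C^n$ of totally acyclic complexes are the \emph{Gorenstein projective} modules, and they form the class $\Gproj\Gamma$. We write $X\in(\Gproj\Gamma)^\perp$ if $\Ext^k_\Gamma(C,X)=0$ for all $C\in\Gproj\Gamma$ and $k\ge1$.

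\begin{lemma}\label{shift}
Let $T$ be an acyclic complex of projective $\Gamma$-modules.

(a) If $\pd N_\Gamma<\infty$, then $N\otimes_\Gamma T$ is acyclic.

(b) If $T$ is totally acyclic and $X\in(\Gproj\Gamma)^\perp$, then $\Hom_\Gamma(T,X)$ is acyclic.

Moreover, $(\Gproj\Gamma)^\perp$ contains every module of finite projective or finite injective dimension.
\end{lemma}

\begin{proof}
For every $n$ and every $k\ge1$ we have
\[
H^n(N\otimes_\Gamma T)=\Tor_k^\Gamma(N,C^{n+k}),\qquad H^{-n}\Hom_\Gamma(T,X)=\Ext^k_\Gamma(C^{n+k},X).
\]
This gives (a) and (b). It also reduces the last claim to the acyclicity of $\Hom_\Gamma(T,X)$ for totally acyclic $T$. If $\ind X<\infty$, take $k$ large. If $\pd X<\infty$, use induction on $\pd X$.
\end{proof}

Let $\cg(\Gamma)$ be the thick subcategory of $D^b(\Gamma)$ generated by $\Gproj\Gamma$, that is, by the complexes $T^{\le0}$ with $T$ totally acyclic. The \emph{Gorenstein defect category} is
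\[
D_{def}(\Gamma)=D^b(\Gamma)/\cg(\Gamma).
\]
This agrees with the quotient of the singularity category used in \cite{BJO,Lu}, since both are universal for triangle functors on $D^b(\Gamma)$ that vanish on $\Gproj\Gamma$; see also \cite{KZ}.

\begin{lemma}\label{truncation}
Let $F:\mod\Gamma\to\mod\Gamma'$ be an additive functor such that $\LL F$ maps $D^b(\Gamma)$ to $D^b(\Gamma')$. If $F$ preserves totally acyclic complexes, then $\LL F(\cg(\Gamma))\subseteq\cg(\Gamma')$.
\end{lemma}

\begin{proof}
On generators, $\LL F(T^{\le0})=F(T^{\le0})=(FT)^{\le0}\in\cg(\Gamma')$.
\end{proof}

\section{Gorenstein defect categories}

From now on $\Lambda=\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$, where $_AM_B$ is a bimodule with $\pd M_B<\infty$. A $\Lambda$-module is a triple $Z=(X,Y,\phi)$ with $X\in\mod A$, $Y\in\mod B$ and an $A$-linear map $\phi:M\otimes_BY\to X$. Exactness is tested on the two components. Put
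\begin{align*}
i^*Z&=\Coker\phi,& i_*X&=(X,0,0),& i^!Z&=X,\\
j_!Y&=(M\otimes_BY,Y,\id),& j^*Z&=Y,& j_*Y&=(0,Y,0).
\end{align*}
From these formulas, $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$. The four right adjoints $i_*,i^!,j^*,j_*$ are exact, so the four left adjoints $i^*,i_*,j_!,j^*$ preserve projectives. As a left module $\Lambda=i_*A\oplus j_!B$, so $\phi$ is injective whenever $Z$ is projective. The counits and units therefore give exact sequences
\begin{align}
0\to j_!j^*Z\to Z\to i_*i^*Z\to0&\quad\text{for projective }Z,\label{seq1}\\
0\to i_*i^!Z\to Z\to j_*j^*Z\to0&\quad\text{for all }Z.\label{seq2}
\end{align}

\begin{lemma}[cf. \cite{CL}]\label{derived}
The functors $\LL i^*,i_*,i^!,\LL j_!,j^*,j_*$ form a recollement of $D^b(\Lambda)$ relative to $D^b(A)$ and $D^b(B)$.
\end{lemma}

\begin{proof}
Boundedness of cohomology is preserved by the exact functors, by $\LL j_!$ because $\pd M_B<\infty$, and then by $\LL i^*$ because of \eqref{seq1}. Let $(F,G)$ be one of the four adjoint pairs, and let $P$ be a right bounded complex of projectives. Then $FP$ is another one, so
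\[
\Hom_{D}(FP,X)=\Hom_K(FP,X)=\Hom_K(P,GX)=\Hom_{D}(P,GX),
\]
where $D$ and $K$ refer to the derived and homotopy categories. Thus $\LL F\dashv G$. The unit at $P$ is the termwise one, and so is the counit at $X$ if $F$ is exact or $GX$ consists of projectives. Hence the identities $i^!i_*=\id$, $j^*j_!=\id=j^*j_*$ and $j^*i_*=0$ give the required full faithfulness and vanishing. Finally \eqref{seq1} and \eqref{seq2}, applied to a complex of projectives, give the triangles \eqref{triangles}.
\end{proof}

The next lemma is the only computation over $\Lambda$ that we need.

\begin{lemma}[cf. \cite{EHSL,Zh}]\label{criterion}
Assume $M\in(\Gproj A)^\perp$. A complex $T$ of projective $\Lambda$-modules is totally acyclic if and only if $P=i^*T$ and $Q=j^*T$ are totally acyclic.
\end{lemma}

\begin{proof}
The components of $T$ are $i^!T$ and $Q$, and \eqref{seq1} gives an exact sequence
\[
0\to M\otimes_BQ\to i^!T\to P\to0.
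\]
If $Q$ is acyclic, then so is $M\otimes_BQ$, by Lemma \ref{shift}(a). Hence $T$ is acyclic if and only if $P$ and $Q$ are, and we may assume that all three are acyclic.

Now $\Hom_\Lambda(T,\Lambda)=\Hom_A(P,A)\oplus\Hom_\Lambda(T,j_!B)$. So $T$ is totally acyclic if and only if $P$ is totally acyclic and $\Hom_\Lambda(T,j_!B)$ is acyclic. Applying $\Hom_\Lambda(T,-)$ to \eqref{seq2} for $Z=j_!B$ gives, by adjunction, an exact sequence
\[
0\to\Hom_A(P,M)\to\Hom_\Lambda(T,j_!B)\to\Hom_B(Q,B)\to0.
\]
When $P$ is totally acyclic, the left term is acyclic by Lemma \ref{shift}(b). The middle term is then acyclic if and only if $Q$ is totally acyclic.
\end{proof}

\begin{proposition}[cf. {\cite[Proposition 3.6]{Lu}}]\label{left}
Assume $M\in(\Gproj A)^\perp$, for instance $\pd{}_AM<\infty$ or $\ind{}_AM<\infty$. Then $\LL i^*,i_*,\LL j_!,j^*$ map $\cg(A),\cg(\Lambda),\cg(B)$ into one another. They induce a left recollement of $D_{def}(\Lambda)$ relative to $D_{def}(A)$ and $D_{def}(B)$.
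\end{proposition}

\begin{proof}
By Lemma \ref{criterion}, $i^*$ and $j^*$ preserve totally acyclic complexes. So do $i_*$ and $j_!$, by the same lemma, because the pair $(i^*,j^*)$ takes $i_*P$ to $(P,0)$ and $j_!Q$ to $(0,Q)$. Apply Lemma \ref{truncation}, and then Lemma \ref{descent} to the recollement of Lemma \ref{derived}.
\end{proof}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem 3.12]{Lu}}]\label{main}
Let $A$ and $B$ be Artin algebras, let $_AM_B$ be a bimodule with $_AM$ projective and $\pd M_B<\infty$, and let $\Lambda=\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$. If $\Hom_A(M,A)\in(\Gproj B)^\perp$, then the functors of Lemma \ref{derived} induce a recollement
\[
\xymatrix@C=3.5em{
D_{def}(A)\ar[r]^{\tilde i_*}&D_{def}(\Lambda)\ar@<2ex>[l]^{\tilde i^!}\ar@<-3ex>[l]_{\tilde i^*}\ar[r]^{\tilde j^*}&D_{def}(B).
\ar@<2ex>[l]^{\tilde j_*}\ar@<-3ex>[l]_{\tilde j_!}}
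\]
This applies in particular if, for each indecomposable projective $A$-module $P$, the $B$-module $\Hom_A(M,P)$ has finite projective or finite injective dimension.
\end{theorem}

\begin{proof}
Let $Q$ be a totally acyclic complex over $B$. The terms of $M\otimes_BQ$ are projective because $_AM$ is. By Lemma \ref{shift}, both $M\otimes_BQ$ and
\[
\Hom_A(M\otimes_BQ,A)=\Hom_B(Q,\Hom_A(M,A))
\]
are acyclic. So $M\otimes_B-$ preserves totally acyclic complexes, and Lemma \ref{truncation} shows that its derived functor $M\otimes_B^{\LL}-=i^!\LL j_!$ satisfies
\begin{equation}\label{condition}
M\otimes^{\LL}_B\cg(B)\subseteq\cg(A).
\end{equation}

Let $Z\in\cg(\Lambda)$ and $Y\in\cg(B)$. Apply $i^!$ to the first triangle in \eqref{triangles} for $Z$, and take the second one for $\LL j_!Y$. We obtain triangles
\[
M\otimes_B^{\LL}j^*Z\to i^!Z\to\LL i^*Z\to\cdot\,,\qquad
i_*(M\otimes_B^{\LL}Y)\to\LL j_!Y\to j_*Y\to\cdot\,.
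\]
By Proposition \ref{left} and \eqref{condition}, the outer terms of the first lie in $\cg(A)$, and the first two terms of the second lie in $\cg(\Lambda)$. Hence $i^!Z\in\cg(A)$ and $j_*Y\in\cg(\Lambda)$. All six functors thus respect the subcategories $\cg$, and Lemma \ref{descent} gives the recollement.

The last assertion follows from Lemma \ref{shift}, since $\Hom_A(M,A)$ is a finite direct sum of the modules $\Hom_A(M,P)$.
\end{proof}

For example, $B=M=A$ satisfies the hypotheses for every Artin algebra $A$. The proof also gives the sharp form of the theorem, for which see \cite[Theorem 1.2]{LZHZ} and \cite[Section 4]{LYZH}.

\begin{corollary}\label{sharp}
Assume $M\in(\Gproj A)^\perp$. The six functors of Lemma \ref{derived} induce a recollement of Gorenstein defect categories if and only if $M\otimes_BY\in\cg(A)$ for all $Y\in\Gproj B$.
\end{corollary}

\begin{proof}
For $Y\in\Gproj B$ we have $M\otimes_B^{\LL}Y\cong M\otimes_BY$ by Lemma \ref{shift}(a), so the condition is equivalent to \eqref{condition}. It is sufficient by the second paragraph of the proof of Theorem \ref{main}, which uses only \eqref{condition} and Proposition \ref{left}. It is necessary because $i^!\LL j_!$ must then induce a functor $D_{def}(B)\to D_{def}(A)$.
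\end{proof}

\section{Application: simple gluing algebras}

Let $K$ be a field, and let $A=KQ_A/I_A$ and $B=KQ_B/I_B$ be finite-dimensional bound quiver algebras. Join the two quivers by finitely many new arrows $\alpha:w_\alpha\to v_\alpha$ from vertices of $Q_B$ to vertices of $Q_A$, and impose only the relations $I_A$ and $I_B$. The resulting algebra $\Lambda$ is a \emph{simple gluing algebra} of $A$ and $B$ in the sense of \cite{Lu}. We compose paths from right to left. A path from $Q_B$ to $Q_A$ contains exactly one new arrow, so $\Lambda=\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$ with
\[
M=\bigoplus_\alpha Ae_{v_\alpha}\otimes_Ke_{w_\alpha}B.
\]

\begin{corollary}[{\cite[Theorem 4.4]{Lu}}]\label{gluing}
For a simple gluing algebra $\Lambda$ of $A$ and $B$ there is a triangle equivalence $D_{def}(\Lambda)\simeq D_{def}(A)\times D_{def}(B)$.
\end{corollary}

\begin{proof}
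The bimodule $M$ is projective on both sides, and for every $B$-module $Y$ the $A$-module $M\otimes_BY=\bigoplus_\alpha Ae_{v_\alpha}\otimes_Ke_{w_\alpha}Y$ is projective. So Corollary \ref{sharp} gives a recollement, and in it $\tilde i^!\tilde j_!=0$. Since also $\tilde j^*\tilde i_*=0$, adjunction shows that there are no nonzero morphisms between the images of $\tilde i_*$ and $\tilde j_!$ in either direction. The first triangle in \eqref{triangles} therefore splits for every object, and $(X,Y)\mapsto\tilde i_*X\oplus\tilde j_!Y$ is fully faithful and dense.
\end{proof}

\end{document}
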